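\documentclass[aps,prb,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cB}{\mathcal{B}}

\begin{document}

\title{Star polymers in a fixed network:\\
matching upper and lower bounds on the diffusion coefficient}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine, rigorously and up to constant factors, the diffusion coefficient $D$ of a star polymer in the de Gennes lattice model, for every arm length $N\ge2$ and every number of arms $f\ge3$. For long arms on the cubic lattice, $D$ is of order $f^{1/2}N^{-3/2}\exp(-\alpha N-\gamma f)$, with the Helfand-Pearson value $\alpha=0.2939$ and with $\gamma=\ln(15/7)=0.7621$. The power law exponent is therefore $\beta=3/2$, rather than the Monte Carlo estimate $2$, and $\gamma$ replaces the fitted value $0.75$. For short arms $D$ is of order $6^{-f}$, and an explicit formula covers the range in between. The longest relaxation time is of order $N^{3/2}\exp(\alpha N)$, uniformly in $f$.
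\end{abstract}

\maketitle

\section{Introduction}

A star polymer in a network cannot slide along its own contour, and its diffusion coefficient falls exponentially with the arm length $N$ \cite{Klein}. De Gennes \cite{deGennes} attributed this to arm retraction: the branch point advances only after an arm has withdrawn from its tube, which is a rare fluctuation. For the longest relaxation time and the diffusion coefficient one then expects
\begin{equation}
\tau_m\propto N^{\beta}e^{\alpha N},\qquad D\propto N^{-\beta}e^{-\alpha N}.
\end{equation}
By counting retracted configurations on a lattice of coordination number $q$, Helfand and Pearson \cite{Helfand} obtained
\begin{equation}\label{alpha}
\alpha=\frac12\ln\frac{q^2}{4(q-1)} .
\end{equation}

The exponent $\beta$ depends on the dynamics, and the estimates disagree. Doi and Kuzuu \cite{Doi} predicted $\beta=3$ and Pearson and Helfand \cite{Pearson} predicted $\beta=3/2$. The simulations of Needs and Edwards \cite{Needs} gave $1.9$ from $\tau_m$ and $0.59$ from $D$. More recently, Cao {\it et al.} \cite{Cao} treated the retraction of a Rouse chain as a many-dimensional first-passage problem. Their asymptotic time is shorter, by a factor of order $N$, than that of the one-coordinate theory of Milner and McLeish \cite{Milner}. A reduction to one coordinate therefore cannot be relied on to give $\beta$.

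The dependence on the number of arms $f$ has also been disputed. Simultaneous retraction of $f-2$ arms would give $D\sim e^{-\alpha(f-2)N}$ \cite{Graessley}. Rubinstein \cite{Rubinstein} argued that the arms can move one at a time, which gives a much weaker dependence, and the experiments of Shull, Kramer and Fetters \cite{Shull} support this. Barkema and Baumgaertner \cite{BB} simulated the de Gennes model on the cubic lattice for $N\le30$ and $3\le f\le6$, and proposed for large $N$
\begin{equation}\label{BB}
D\approx N^{-2}\,e^{-\alpha N-0.75f+1.7}.
\end{equation}

The closest rigorous results concern the pair-flip spin chain, whose moves are equivalent to those of a single arm. Caha and Nagaj \cite{Caha} obtained an inverse polynomial spectral gap when both ends are fixed. With one end free, Han, Chen and Lake \cite{Han} bounded the gap from above by a constant times $N^{-3/2}e^{-\alpha N}$, and found numerical evidence that the bound is saturated. We know of no matching lower bound on the gap, and of no rigorous determination of $D$.

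Here we prove upper and lower bounds on $D$ and $\tau_m$ that agree up to constants, uniformly in $N$ and $f$. For long arms the result is
\begin{equation}\label{long}
D\asymp f^{1/2}N^{-3/2}e^{-\alpha N-\gamma f},\qquad \gamma=\ln\frac{q(q-1)}{3q-4}.
\end{equation}
The general formula is stated at the beginning of Sec.~\ref{sec:D}. Throughout, $C$ and $c$ are positive constants that depend only on $q$ and may change from line to line, and $x\asymp y$ means $cy\le x\le Cy$.

\section{Model and analytical techniques}

\subsection{The model}

We use the model and time unit of Ref.~\cite{BB} (see also Refs.~\cite{Evans,Needs}), on a hypercubic lattice with $q\ge4$. The shape of the star is the list of the $N$ steps of each of its $f$ arms, read from the center. There are three kinds of move, and each possible outcome occurs at unit rate.
\begin{itemize}
\item[(a)] If all arms begin with the same step $a$, these steps are replaced by a common step $a'$. The center shifts by $a-a'$.
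\item[(b)] The last step of an arm is replaced by another step.
\item[(c)] A hairpin, that is, a pair of consecutive steps $(a,-a)$, is replaced by $(a',-a')$.
\end{itemize}
The uniform distribution $P$ on shapes is reversible. We write $E$ for its expectation and $\|u\|^2=Eu^2$. With $\alpha$ given by (\ref{alpha}), we put
\[
m=q-1,\qquad \epsilon=N^{-3/2}e^{-\alpha N}.
\]

For a function $u$ of the shape, let $\nabla u$ be its change in a move, and let $\cE(u)=\frac12E\sum_{\rm moves}(\nabla u)^2$. Let $\cE_0(u)$ be the part of this sum due to moves (b) and (c). The longest relaxation time is $\tau_m=\sup_u\Var(u)/\cE(u)$.

The diffusion coefficient of the center, $D=\lim_{t\to\infty}\langle|\vec r(t)-\vec r(0)|^2\rangle/(qt)$, satisfies
\begin{equation}\label{var}
D=\min_uQ(u),\qquad Q(u)=\tfrac12E\sum_{\rm moves}(\delta+\nabla u)^2 ,
\end{equation}
where $\delta$ is the change in the first coordinate $r_1$ of the center. Indeed, for the minimizer $r_1+u$ is a martingale whose increment over a time $t$ has variance $2tQ(u)$, and $u$ is bounded. This principle is standard. It was applied to the reptation of linear chains by Pr\"ahofer and Spohn \cite{Spohn}.

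\subsection{Walks on the tree}

As usual \cite{Helfand}, we lift the star to the $q$-regular tree whose vertices are the lattice paths from the origin that contain no hairpin. The edges leaving each vertex are labelled by the $q$ lattice directions. We write $o$ for the root, $d(v,z)$ for the distance, $|z|=d(o,z)$, and $[v,z]$ for the shortest path. With the center at $o$, the arms are independent simple random walks $X_0,\dots,X_N$ on the tree. In any move a single monomer jumps between two neighbors of some vertex $y$. We say that it jumps across $y$.

Let $Z_n(r)$ be the number of $n$-step walks between two given vertices at distance $r=n-2b$, and write $Z_n(v,z)=Z_n(d(v,z))$. Then
\begin{equation}\label{exact}
Z_n(r)=\sum_{i=0}^{b}m^iB(n,i),\qquad
B(n,i)=\binom ni-\binom n{i-1}=\frac{n-2i+1}{n-i+1}\binom ni .
\end{equation}
To check this classical formula, use Pascal's rule and $B(2b-1,b)=0$. They show that the sum obeys $Z_{n+1}(r)=Z_n(r-1)+mZ_n(r+1)$ for $r\ge1$, and $Z_{n+1}(0)=qZ_n(1)$.

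By (\ref{exact}), $Z_n(r+2)\le Z_n(r)$. Since $B(n,b-j)\le(2j+1)B(n,b)$, the sum is comparable to its last term:
\begin{equation}\label{Z}
Z_n(r)\asymp\frac{r+1}{n+1}\,m^b\binom nb .
\end{equation}
Stirling's formula then gives
\begin{equation}\label{heat}
q^{-n}Z_n(r)\le C(r+1)\,m^{-r/2}(n+1)^{-3/2}e^{-\alpha n},
\end{equation}
with a matching lower bound for $r\le1$. We also use the fact that the walk ever visits a given vertex at distance $r$ with probability $m^{-r}$.

For a set $W$ of walks with a common starting point, let $\cD_W(g)$ be the sum of $(g(w)-g(w'))^2$ over the unordered pairs in $W$ that are joined by a move (b) or (c). The relaxation time of $W$ is the least $t$ such that $\sum_W(g-\bar g)^2\le t\,\cD_W(g)$ for all $g$, where $\bar g$ is the mean over $W$. By the Cauchy-Schwarz inequality,
\begin{equation}\label{dual}
\Big(\sum_W\chi g\Big)^2\le t\,\cD_W(g)\sum_W\chi^2\qquad\text{whenever }\sum_W\chi=0 .
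\end{equation}

\subsection{An arm with both ends fixed}

Relaxation with both ends fixed is much faster than retraction. We need less than the polynomial bound of Ref.~\cite{Caha}, and we give a direct proof by the standard method of overlapping blocks \cite{Martinelli}.

\medskip\noindent
{\bf Lemma 1.} {\it Let $t_n=\exp[C\sqrt n\ln(n+1)]$, with $C$ large enough. The set of $n$-step walks from $v$ to $z$ has relaxation time at most $t_n$. So does the set of $n$-step walks from $v$ that end at $z$ or at $z'$, if $d(z,z')=2$.}

\medskip\noindent
{\it Proof.} Let $T_n$ be the largest relaxation time of a set of the first kind. A hairpin can pass any step, through $(a,-a,a')\to(a',-a',a')\to(a',a,-a)$. Hairpins can therefore be collected one by one at the start of the walk. Hence each such set is connected, and $T_n<\infty$.

Take $v=o$, $n$ large and $\ell=2\lceil\sqrt n/2\rceil$. We claim that there is a vertex $v_*$ such that, for the uniform walk to $z$,
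\begin{equation}\label{doeblin}
P(X_\ell=v_*\mid X_{n-\ell}=v')\ge n^{-C}\quad\text{for every possible }v'.
\end{equation}
Write $|v'|=n-\ell-2b$. Since $d(v',z)\le\ell$, we have $b_0\le b\le b_0+\ell$, where $b_0=\max\{0,(n-|z|)/2-\ell\}$. Put $i=\ell/2$ if $|z|<2\ell$, and $i=\lfloor\ell b_0/n\rfloor$ otherwise. Let $v_*$ be the vertex of $[o,z]$ with $|v_*|=\ell-2i$. In both cases $v_*\in[o,v']$ and $i\le b$. By (\ref{Z}), the probability in (\ref{doeblin}) is at least $n^{-C}H(i)$, where
\[
H(i)=\binom\ell i\binom{n-2\ell}{b-i}\Big/\binom{n-\ell}{b}>0 .
\]
This is a hypergeometric distribution. Its mean $\ell b/(n-\ell)$, and hence its mode, is within $C$ of $i$, because $\ell^2\le Cn$. The mode has probability at least $1/(\ell+1)$, and consecutive nonzero values of $H$ differ by a factor of at most $n^2$. This proves (\ref{doeblin}).

Let $\Pi_1$ resample the first $n-\ell$ steps and $\Pi_2$ the last $n-\ell$ steps, each with fixed endpoints. Both are orthogonal projections. By (\ref{doeblin}), the Markov kernel $\Pi_1\Pi_2\Pi_1$ dominates $n^{-C}$ times a fixed probability distribution. For $g$ of mean zero this gives $\|\Pi_2\Pi_1g\|^2\le(1-n^{-C})\|g\|^2$, and so
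\[
\tfrac12n^{-C}\|g\|\le\|g-\Pi_2\Pi_1g\|\le\|g-\Pi_1g\|+\|g-\Pi_2g\| .
\]
The two terms on the right measure fluctuations within blocks of $n-\ell$ steps. Thus $T_n\le n^CT_{n-\ell}$, and $O(\sqrt n)$ iterations prove the first statement.

For the second statement, let $W$ and $W'$ be the walks ending at $z$ and $z'$. We may assume that both sets are nonempty. If $y$ is the midpoint of $[z,z']$, move (b) matches $K=Z_{n-1}(v,y)>0$ walks of $W$ with $K$ walks of $W'$. By (\ref{Z}), $|W|+|W'|\le Cn^2K$. Use (\ref{dual}) to compare the mean over each set with the mean over its matched walks. This shows that the squared difference of the means over $W$ and $W'$ is at most $C(T_n+1)\cD_{W\cup W'}(g)/K$. The union therefore has relaxation time at most $Cn^2(T_n+1)$. \hfill$\square$

\subsection{An arm with a free end}

An arm is retracted with probability of order $\epsilon$. The next lemma shows that the dynamics costs no further power of $N$. The idea is that a retracted arm can escape to depth $j$ by rearranging only its last $O(j)$ steps.

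\medskip\noindent
{\bf Lemma 2.} {\it The set of all $N$-step walks from $o$ has relaxation time at most $C/\epsilon$.}

\medskip\noindent
{\it Proof.} The set is connected by Lemma 1, so we may take $N$ large. Let $W_z$ be the set of walks ending at $z$. Fix a possible endpoint $z_0$ with $|z_0|\le1$, and put $V=|W_{z_0}|\asymp q^N\epsilon$.

An endpoint $z$ has level $j$ if $d(z,z_0)=2j$. For $j\ge1$ its parent $z^-$ is the vertex two steps closer to $z_0$. Let $M_z$ be the number of walks that end at $z$ or at a descendant of $z$. For $j\ge1$ all these walks visit $z$, so
\begin{equation}\label{mass}
M_z\le Cq^Nm^{-2j}.
\end{equation}

{\it (i) A distribution $\nu_z$ on each $W_z$.} Let $J=\lfloor N/16\rfloor$. For $j>J$ take $\nu_z$ uniform. For $j\le J$, choose a walk uniformly from $W_{z_0}$, and let $L_j$ be the least $L\ge16j$ such that $d(X_{N-L},z_0)\le L/8$. Then $0=L_0\le L_1\le\dots\le L_J\le N$. Keep the first $N-L_j$ steps, and complete them by a uniformly chosen $L_j$-step walk to $z$. Let $\nu_z$ be the law of the result.

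If $r=d(v,z_0)\le L/8$ and $j\le L/16$, then (\ref{Z}) and $m\ge3$ give
\begin{equation}\label{ratio}
\frac{Z_L(v,z_0)}{Z_L(v,z)}\le\frac{Z_L(r)}{Z_L(r+2j)}\le C\Big(\frac{5m}3\Big)^j\le Cm^{3j/2}.
\end{equation}
Hence, for each $L$ and each $w\in W_z$,
\begin{equation}\label{point}
P(L_j=L\text{ and the result is }w)\le Cm^{3j/2}/V .
\end{equation}
In particular $\max\nu_z\le CNm^{3j/2}/V$.

For $1\le j\le J$ and $16j\le L\le N$ we also have
\begin{equation}\label{tail}
P(L_j>L)\le\frac1V\sum_{v:\,d(v,z_0)>L/8}Z_{N-L}(o,v)\,Z_L(v,z_0)\le CL^{7/2}e^{-L/128}.
\end{equation}
Here we used (\ref{heat}) for the first factor, and (\ref{Z}) with $\binom L{(L-r)/2}\le2^Le^{-r^2/2L}$ for the second. There are at most $Cm^r$ vertices at distance $r$ from $z_0$, and $N/(N-L+1)\le L$.

{\it (ii) Comparison with the parent.} Write $\nu_z(g)$ for the mean of $g$ under $\nu_z$. Put $\Delta_z=\nu_z(g)-\nu_{z^-}(g)$ and $\cD_z=\cD_{W_z\cup W_{z^-}}(g)$. We claim that
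\begin{equation}\label{edge}
j^2M_z\Delta_z^2\le C\cD_z/\epsilon\qquad(j\ge1).
\end{equation}

For $j\le J$, generate $\nu_z$ and $\nu_{z^-}$ from the same walk. Write $\nu_z-\nu_{z^-}=\sum_L\chi_L$, where $\chi_L$ is the contribution of the event $L_j=L$. On this event neither construction alters the first $N-L$ steps. So $\chi_L$ sums to zero over each set of walks with those steps prescribed. Summing (\ref{point}) over the values of $L_{j-1}\le L$ gives $|\chi_L|\le CLm^{3j/2}/V$, while $\sum|\chi_L|=2P(L_j=L)$. Apply Lemma 1 and (\ref{dual}) to the last $L$ steps, and then the Cauchy-Schwarz inequality to the sum over the first $N-L$ steps. The result is
\[
|\Delta_z|\le C\Big(\frac{m^{3j/2}\cD_z}{V}\Big)^{1/2}\sum_{L\ge16j}\big[L\,t_L\,P(L_j=L)\big]^{1/2}.
\]
By (\ref{tail}) the last sum is at most $(16j\,t_{16j})^{1/2}+C\le Cm^{j/8}$. With (\ref{mass}) we get $M_z\Delta_z^2\le Cm^{-j/4}\cD_z/\epsilon$, which implies (\ref{edge}).

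For the deeper levels we first show that
\begin{equation}\label{deep}
M_z\max\nu_z\le N^Cm^{-J/2}/\epsilon\qquad(j\ge J).
\end{equation}
For $j=J$ this follows from (\ref{mass}) and (\ref{point}). For $j>J$ the left side is
\[
M_z/|W_z|=\sum_{i\ge0}m^{2i}Z_N(|z|+2i)/Z_N(|z|).
\]
By (\ref{Z}), this is within a factor $CN$ of $\sum_im^i\binom N{b-i}/\binom Nb$, where $b=(N-|z|)/2$. The latter sum decreases as $|z|$ increases. So it suffices to bound $M_z/|W_z|$ at level $J$, and there (\ref{mass}) and (\ref{ratio}), with $L=N$ and $v=o$, give $Cm^{-J/2}/\epsilon$. This proves (\ref{deep}).

For $j>J$, Lemma 1 and (\ref{dual}) give $\Delta_z^2\le t_N(\max\nu_z+\max\nu_{z^-})\cD_z$. Since $M_z\le M_{z^-}$ and $N^Ct_Nm^{-J/2}$ is bounded, (\ref{edge}) follows from (\ref{deep}).

{\it (iii) Summation.} Write $\cD(g)$ for the sum $\cD_W(g)$ taken over all $N$-step walks. Expand $\nu_z(g)-\nu_{z_0}(g)$ along the ancestors of $z$, and use $\sum_jj^{-2}<\infty$. This gives
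\[
\sum_z|W_z|\,[\nu_z(g)-\nu_{z_0}(g)]^2\le C\sum_{z\ne z_0}j^2M_z\Delta_z^2\le C\cD(g)/\epsilon ,
\]
because each move occurs in a bounded number of the $\cD_z$. Within $W_z$, Lemma 1 and (\ref{dual}) give
\[
\sum_{W_z}[g-\nu_z(g)]^2\le\big(1+|W_z|\max\nu_z\big)\,t_N\,\cD_{W_z}(g).
\]
The product $|W_z|\max\nu_z$ equals $1$ for $j>J$. For $j\le J$ it is at most $CN\epsilon^{-3/4}$, since $|W_z|\le V^{1/4}M_z^{3/4}$. As $Nt_N\epsilon^{1/4}$ is bounded, the last two displays give $\sum_w[g(w)-\nu_{z_0}(g)]^2\le C\cD(g)/\epsilon$. \hfill$\square$

\medskip
To pass to $f$ arms we use the Hoeffding decomposition $u=\sum_Su_S$ \cite{Efron}. Here $S$ runs over the subsets of the arms. The component $u_S$ depends only on the arms in $S$, and has mean zero with respect to each of them. The components are orthogonal. If $\Var_i$ is the variance with respect to arm $i$, Lemma 2 gives
\begin{equation}\label{tensor}
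\Var(u)\le\sum_S|S|\,\|u_S\|^2=\sum_{i=1}^fE\Var_i(u)\le C\cE_0(u)/\epsilon .
\end{equation}

\section{The diffusion constant}\label{sec:D}

\noindent
{\bf Theorem.} {\it Let $N\ge2$ and $f\ge3$. Let $s$ be the point of $[0,1]$ that minimizes
\[
F(s)=(f\epsilon)^s\Big[q^{s-2}\big(2+(q-2)m^{-s}\big)\Big]^f .
\]
Then, with constants that depend only on $q$,}
\begin{equation}\label{main}
\tau_m\asymp N^{3/2}e^{\alpha N},\qquad
D\asymp\frac{F(s)}{(1+s\sqrt f\,)\,(1+s(1-s)\sqrt f\,)} .
\end{equation}

The function $\ln F$ is strictly convex, and its derivatives at $1$ and $0$ show that
\begin{align}
s=1&\iff\ln\frac1{f\epsilon}\ge f\Big[\ln q-\frac{q-2}{3q-4}\ln m\Big],\label{s1}\\
s=0&\iff\ln\frac1{f\epsilon}\le f\Big[\ln q-\frac{q-2}{q}\ln m\Big].\label{s0}
\end{align}
In the first case (\ref{main}) reduces to (\ref{long}), and in the second to $D\asymp q^{-f}$. On the cubic lattice this gives
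\begin{equation}\label{cubic}
D\asymp
\begin{cases}
f^{1/2}\,(7/15)^f\,N^{-3/2}\,(5/9)^{N/2}, & N\ge4.54f,\\[2pt]
6^{-f}, & N\le2.44f .
\end{cases}
\end{equation}

We treat $\tau_m$ first. We then bound $D$ above and below by the same multinomial average, and finally evaluate that average.

Call a vertex even or odd according to its distance from $o$. The center stays on even vertices. The {\it tip} $Y_i$ of arm $i$ is its monomer number $2\lfloor N/2\rfloor$, which also stays on even vertices.

\subsection{The relaxation time}

The bound $\tau_m\le C/\epsilon$ follows from (\ref{tensor}). For the converse we use a bottleneck, as Ref.~\cite{Han} does for a single chain.

Let $v$ be the vertex common to the three shortest paths between $Y_1$, $Y_2$ and $Y_3$. Let $u=1$ if $Y_1\ne v$ and $[v,Y_1]$ starts in a prescribed lattice direction, and let $u=0$ otherwise. A move changes $u$ only if it displaces one of the three tips while that tip is within distance $2$ of the path between the other two. This neighborhood of the path has at most $C$ vertices at each distance from the center. By (\ref{heat}) and independence, the tip lies in it with probability at most $C\epsilon$. Thus $\cE(u)\le C\epsilon$.

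By symmetry $Eu=P(Y_1\ne v)/q$. This is positive, does not depend on $f$, and tends to $1/q$ as $N\to\infty$. Hence $\Var(u)\ge c$ and $\tau_m\ge c/\epsilon$.

\subsection{The numbers of tips in the branches}

Removing an odd vertex $y$ splits the tree into $q$ branches, labelled by the lattice directions. Let $k_a$ be the number of tips in branch $a$.

Take $y$ to be the neighbor of the center in the first coordinate direction. Let branch $1$ contain the center, and let branch $2$ be opposite to it. A tip lies in branch $a$ with probability
\[
\pi_1=\frac{m+p}q,\qquad\pi_a=\frac{1-p}{qm}\quad(a\ne1),
\]
where $p\le\min\{1/q,C\epsilon\}$ is the probability that it coincides with the center. In particular $\pi_a\ge q^{-2}$ for all $a$.

Let $A$ be the event that all first steps lead to $y$. Then $P(A)=q^{-f}$. Write $P_*$ and $E_*$ for conditioning on $A$. Under $P_*$ the branches of the tips are independent and uniform. Their law under $P$ has density $\Lambda(k_1)$ with respect to this, where
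\[
\Lambda(k)=(m+p)^k\Big(\frac{1-p}m\Big)^{f-k}.
\]
The function $\Lambda$ is increasing, and lies between $q^{-f}$ and $q^f$. Define
\begin{equation}\label{phi}
\phi=\min\{q^{-f},\;f\epsilon\Lambda(k_1),\;f\epsilon\Lambda(k_2)\},\qquad\Phi=E_*\phi .
\end{equation}
We shall prove that $D\asymp\Phi$. One can read $\phi$ as the conductance of three processes in series. The tips reach a given arrangement by retraction, the center jumps across $y$, and the tips relax around the new center. Different arrangements act in parallel.

\subsection{Upper bound}

At any odd vertex $y$, call branch $a$ {\it heavy} if $f\epsilon\Lambda(k_a)\ge q^{-f}$. Let $a_y$ be the branch that contains the center. Put $\lambda_y=a_y$ if $a_y$ is heavy. Otherwise let $\lambda_y$ be the branch with the most tips, with ties broken by a fixed order of the directions. With $e(a)$ the first coordinate of direction $a$, we use in (\ref{var}) the trial function
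\[
u=\sum_{y\ \rm odd}\,[e(\lambda_y)-e(a_y)] .
\]
Only finitely many terms are nonzero, and $u$ depends only on the shape. When the center or a tip jumps across $y$, the quantity $\delta+\nabla u$ equals the change of $e(\lambda_y)$. For all other moves it vanishes. So $Q(u)$ is at most a constant times the equilibrium rate of moves that change some $\lambda_y$.

Consider jumps of the center. If at most one branch is heavy, $\lambda_y$ does not depend on $a_y$. By symmetry between the branches, these jumps therefore contribute at most
\[
Cq^{-f}P_*(\text{branches 1 and 2 are heavy})\le C\Phi .
\]

Now consider jumps of tips. If such a jump changes $\lambda_y$, then $\lambda_y\ne a_y$ before or after it. That state lies in the event $\cB_y$ that $a_y$ is not heavy and some other branch has at least as many tips. By reversibility these jumps contribute at most
\begin{equation}\label{tipsum}
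C\sum_y\sum_{i=1}^fP\big(\cB_y,\ d(Y_i,y)=1\big).
\end{equation}
Let $y$ be at distance $r$ from the center, and number the branches so that $a_y=1$. Write $\cB$ for the event $\cB_y$ at a vertex with $r=1$. Fix an assignment of tips to branches that belongs to $\cB_y$. We compare its probability with the product of the corresponding $\pi_a$.

By (\ref{heat}), tip $i$ is next to $y$ in its assigned branch $a$ with probability at most $Crm^{-r/2}\epsilon\,\pi_a$. For $r=1$ every other tip gives exactly its factor $\pi_a$. For $r\ge3$ such a tip gives at most $m^{1-r}\pi_a$ if $a\ne1$, by symmetry, and at most $2\pi_1$ if $a=1$.

On $\cB_y$ at least half of the tips lie outside branch $1$. Since $f\ge3$, some number $l\ge1$ of the tips other than $i$ lie outside branch $1$, and at most $l+1$ lie inside. For $r\ge3$ their combined factor is at most $2^{l+1}m^{(1-r)l}\le4m^{1-r}$. Summing over assignments, we find for all $r$
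\[
P\big(\cB_y,\ d(Y_i,y)=1\big)\le Crm^{-3r/2}\epsilon\,P(\cB).
\]
There are at most $Cm^r$ vertices at distance $r$, so (\ref{tipsum}) is at most
\[
Cf\epsilon P(\cB)=CE_*\big[f\epsilon\Lambda(k_1)\,1_{\cB}\big].
\]
On the part of $\cB$ where $k_2\ge k_1$ we have $f\epsilon\Lambda(k_1)=\phi$. The other branches contribute equally, so the expectation is at most $m\Phi$. This proves $D\le C\Phi$.

\subsection{Lower bound}

Let $h=q^f\phi\,1_A$. Then $Eh=\Phi$ and $\|h\|^2=q^fE_*\phi^2\le\Phi$. We shall prove that
\begin{equation}\label{cov}
\Cov(h,u)^2\le C\,\Phi\,\cE_0(u)\qquad\text{for all }u .
\end{equation}

This suffices, for the following reason. For a shape $\eta\in A$, let $\eta'$ be the shape after the center has jumped into branch $2$. This move has $\delta=2$. Put $h'(\eta')=h(\eta)$, and $h'=0$ on all other shapes. Since $\phi$ is symmetric in $k_1$ and $k_2$, the function $h'$ is the mirror image of $h$, and it also satisfies (\ref{cov}). For every $u$,
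\[
2\Phi=E\big[h(\eta)\,\big(2+u(\eta')-u(\eta)\big)\big]+\Cov(h,u)-\Cov(h',u).
\]
Each term on the right is at most $C[\Phi\,Q(u)]^{1/2}$ in absolute value, because $\cE_0\le Q$. Hence $Q(u)\ge c\Phi$, and so $D\ge c\Phi$.

We prove (\ref{cov}) in three steps, going from the fastest motion to the slowest.

{\it (i) The first monomers.} Let $\Pi$ average over the position $X_1$ in every arm, with all other monomers fixed, and put $h_1=\Pi h$. Each $X_1$ is either frozen or free to jump between $q$ sites, so $\|u-\Pi u\|^2\le\cE_0(u)$. Therefore
\[
\Cov(h-h_1,u)^2=\big(E[h\,(u-\Pi u)]\big)^2\le\Phi\,\cE_0(u).
\]
Moreover $\|h_1\|^2=E[hh_1]=E_*[\phi^2\prod_i\kappa_i]$, where $\kappa_i=1$ if arm $i$ returns to the center at its second step, and $\kappa_i=q$ otherwise.

Suppose $N\ge4$. Under $P_*$, and given the branch $a$ of the tip, the probability of this return equals the value of $\pi_a$ for arm length $N-2$. It is thus at least $q^{-2}$. If $N=2$ or $3$, then $\phi\asymp q^{-f}$ and $E_*\kappa_i=q-m/q$. In both cases
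\begin{equation}\label{smooth}
\|h_1\|^2\le Ce^{-cf}\|h\|^2 .
\end{equation}
By (\ref{tensor}), $\Cov(h_1,u)^2\le Ce^{-cf}\epsilon^{-1}\Phi\,\cE_0(u)$. This proves (\ref{cov}) when $f\ge C_0N$, for a large constant $C_0$. From now on we assume $f<C_0N$.

{\it (ii) Relaxation at fixed tips.} Let $h_2=E[h\mid Y]=E[h_1\mid Y]$, where $Y=(Y_1,\dots,Y_f)$. Given $Y$, the arms are independent walks with fixed ends, each followed by one free step if $N$ is odd. Lemma 1 gives $\|u-E[u\mid Y]\|^2\le t_N\cE_0(u)$, and so
\[
\Cov(h_1-h_2,u)^2\le t_N\|h_1\|^2\,\cE_0(u).
\]
We check that $t_N\|h_1\|^2\le C\Phi$. If $t_Ne^{-cf}\le1$, this follows from (\ref{smooth}). Otherwise $f\le C\sqrt N\ln(N+1)$. Then $\phi\le f\epsilon q^f$ gives $t_N\|h_1\|^2\le t_N\|h\|^2\le t_Nfq^{2f}\epsilon\,\Phi\le C\Phi$.

{\it (iii) Retraction.} We have $h_2=\phi\prod_i\psi(Y_i)$, where $\psi(z)$ is $q$ times the probability that an arm with tip $z$ has $X_1=y$. Thus $0\le\psi\le q$, and $E[\psi\mid\text{branch }a]=1/(q\pi_a)$.

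We first show that $\psi$ is nearly constant on each branch. Let $n=2\lfloor N/2\rfloor$ and $r=|z|=n-2b\ge1$. The probability that a walk to $z$ starts towards $z$ is $Z_{n-1}(r-1)/Z_n(r)$. By (\ref{exact}) it is an average over $i=b-j$ of
\[
\frac{B(n-1,i)}{B(n,i)}=\frac{n-i+1}{n}\cdot\frac{n-2i}{n-2i+1},
\]
with weights at most $(2j+1)m^{-j}$. It therefore equals $\frac12+\frac r{2n}+O\big(\frac1{r+1}\big)$. The other $m$ first steps are equally likely. So $\psi$ equals $1/m$ on branch $1$, and $m$ on the other branches, up to an error of at most
\[
C\Big(\Big|\frac rn-\frac{q-2}q\Big|+\frac1{r+1}\Big).
\]
This bound also holds for $r=0$.

The distance from the center performs a walk with drift $(q-2)/q$, modified only during its visits to $0$. The number of these visits has a geometric tail. Hence $E[r-n(q-2)/q]^2\le Cn$, and Chebyshev's inequality gives $E(r+1)^{-2}\le C/n$. The error thus has mean square at most $C/N$. Since $\pi_a\ge q^{-2}$,
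\[
E[\psi^2\mid\text{branch }a]\le(1+C/N)\,(q\pi_a)^{-2}.
\]
Because $f<C_0N$, we conclude that
\begin{equation}\label{h2}
\|h_2\|^2\le CE\big[\phi^2\Lambda(k_1)^{-2}\big]=CE_*\big[\phi^2/\Lambda(k_1)\big]\le Cf\epsilon\,\Phi .
\end{equation}

It remains to gain a factor $f$, by showing that the components of $h_2$ on few arms are small. For a set $S$ of arms,
\[
E[h_2\mid\text{arms in }S]=E_*[\phi\mid\text{branches of the tips in }S]\prod_{i\in S}\psi(Y_i)\le q^{2|S|}\Phi ,
\]
since each assignment of branches in $S$ has $P_*$-probability $q^{-|S|}$. Hence $\|(h_2)_S\|\le q^{2|S|}\Phi$. Also, since $(m+p)(1-p)\le m$,
\[
\Phi\le f\epsilon\,E_*\sqrt{\Lambda(k_1)\Lambda(k_2)}\le f\epsilon\Big(\frac2q+\frac{q-2}{qm}\Big)^f=f\epsilon\,e^{-\gamma f}.
\]
For a small enough constant $\sigma>0$ it follows that
\[
\sum_{|S|<\sigma f}\|(h_2)_S\|^2\le\epsilon\,\Phi\,fe^{-\gamma f}\sum_{l<\sigma f}\binom flq^{4l}\le C\epsilon\,\Phi .
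\]
Using (\ref{h2}) for the sets with $|S|\ge\sigma f$, we obtain $\sum_{S\ne\emptyset}\|(h_2)_S\|^2/|S|\le C\epsilon\,\Phi$. The Cauchy-Schwarz inequality and (\ref{tensor}) now give $\Cov(h_2,u)^2\le C\Phi\,\cE_0(u)$. This completes the proof of (\ref{cov}), and of $D\asymp\Phi$.

\subsection{Dependence on the number of arms}

We now evaluate $\Phi$. For bounded $f$, both $\Phi$ and $\min F$ are of order $\epsilon$, so we may take $f$ large.

In (\ref{phi}) we may replace $\Lambda(k)$ by $m^{2k-f}$. If $f\epsilon\le1$, the two differ by a bounded factor $e^{O(fp)}$. If $f\epsilon>1$, either choice gives $\phi=q^{-f}$. Define the real number $k_*$ by $f\epsilon\,m^{2k_*-f}=q^{-f}$, and put
\[
\xi=\min(k_1,k_2)-k_*,\qquad\zeta=|k_1-k_2| .
\]
Then $\phi\asymp q^{-f}\min\{1,m^{2\xi}\}$.

Let $E_s$ refer to independent tips that lie in each of branches $1$ and $2$ with probability $\omega=[2+(q-2)m^{-s}]^{-1}$, and in each other branch with probability $\omega m^{-s}$. The density of $P_*$ with respect to this law is $(q\omega)^{-f}m^{s(f-k_1-k_2)}$. Therefore
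\begin{equation}\label{tilt}
\Phi\asymp F(s)\,E_s\Big[m^{-s\zeta}\min\{m^{-2s\xi},m^{2(1-s)\xi}\}\Big],
\qquad(\ln F)'(s)=2(f\omega-k_*)\ln m .
\end{equation}
The probabilities $\omega$ and $1-2\omega$ are bounded away from zero. Put $\rho^2=(k_1-f\omega)^2+(k_2-f\omega)^2$. By Stirling's formula, the probability of a pair $(k_1,k_2)$ is at most $(C/f)e^{-c\rho^2/f}$, and it is at least $c/f$ when $\rho\le3\sqrt f$. We take $s$ to be the minimizer of $F$ and distinguish three cases.

If $0<s<1$, then $k_*=f\omega$. The sums over $\zeta$ and $\xi$ are geometric, with a cutoff at distance $\sqrt f$. The expectation in (\ref{tilt}) is therefore of order
\[
\frac1f\,\min\Big\{\sqrt f,\frac1s\Big\}\,\min\Big\{\sqrt f,\frac1{s(1-s)}\Big\}.
\]

If $s=1$, then $k_*\ge f\omega$. The integrand is at most $m^{-\zeta}$, and it equals $1$ when $k_1=k_2\le f\omega$. The expectation is of order $f^{-1/2}$.

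If $s=0$, then $k_*\le f\omega$. The integrand is at most $1$, and it equals $1$ when $k_1,k_2\ge f\omega$. The expectation is of order $1$.

Each case agrees with (\ref{main}), and the theorem is proved. \hfill$\square$

\subsection{Comparison with the Monte Carlo data}

At fixed $f$, the theorem shows that $D$ exceeds the formula (\ref{BB}) by a factor of order $N^{1/2}$. For $f=3$ and $N=10,15,20,25,30$, Table I of Ref.~\cite{BB} gives
\[
D\,N^{3/2}e^{\alpha N}=0.111,\quad0.116,\quad0.112,\quad0.104,\quad0.100 .
\]
The slow decrease at the largest $N$ raises the effective exponent above $3/2$. By the theorem this product stays bounded away from zero, so the excess is a finite size effect.

At $N=20$ the tabulated stars satisfy (\ref{s1}). The measured ratios $D_{f+1}/D_f$ for $f=3,4,5$ are $0.46$, $0.46$ and $0.48$, to be compared with $e^{-\gamma}=7/15=0.467$. At $N=2$ the stars satisfy (\ref{s0}), and the ratios are $0.22$, $0.20$ and $0.20$, to be compared with $1/6$. The data thus show the change of regime described by (\ref{cubic}). The close agreement at $N=20$ is more than the theorem guarantees for such small $f$.

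The proof also confirms Rubinstein's picture \cite{Rubinstein} of arms that move one at a time. For long arms $D$ is of the order of the total retraction rate $f\epsilon$, multiplied by $f^{-1/2}e^{-\gamma f}$. The second factor is the order of the probability that the branch containing the center and a given competing branch hold equally many tips.

\section{Summary and Conclusions}

We have obtained matching upper and lower bounds on the diffusion coefficient and the longest relaxation time of a lattice star in a fixed network, for all $N\ge2$ and $f\ge3$. They establish the Helfand-Pearson value of $\alpha$ for the actual dynamics. They give $\beta=3/2$ for both quantities, as Pearson and Helfand predicted for the relaxation time.

For long arms the number of arms enters through the factor $f^{1/2}e^{-\gamma f}$, with $\gamma=\ln(15/7)$ on the cubic lattice. When $f$ is comparable to $N$ the dependences on $N$ and $f$ no longer separate, and for larger $f$ the jump of the center limits the motion. Since the order of $\tau_m$ does not depend on $f$, the usual relation $\tau_mD\sim1$ holds at fixed $f$, but for long arms it fails by a factor exponential in $f$.

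We have not determined the numerical amplitude of $D$ or its finite size corrections. The value of $\gamma$ belongs to this lattice model, and it need not equal the exponent $0.41$ measured in Ref.~\cite{Shull}.

\end{document}
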